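\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}_{I,J}}
\newcommand{\cW}{\mathcal{W}_{I,J}}
\newcommand{\TamB}{\operatorname{Tam}^B_{I,J}}
\DeclareMathOperator{\st}{st}

\subjclass[2020]{05E45, 06A07, 52B22}
\keywords{Tamari lattices, cyclohedra, triangulations of products of simplices}

\begin{document}

\title{Lattices on $\nu$-cyclohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
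Ceballos, Padrol and Sarmiento realized every $\nu$-Tamari lattice as the linearly oriented graph of a polyhedral complex. In type $B$ they constructed the complex, called the $(I,J)$-cyclohedron, and asked whether its graph is the Hasse diagram of a lattice. We prove that it always is. The lattice is congruence uniform and is induced by a linear functional. For pairs $(I,J)$ with at least three runs of each color and no run of length one, it is essentially the only such lattice in which the faces of the dual triangulation give intervals.

We also determine when the type $B$ poset defined by these authors is a lattice, and we realize it by a linear functional whenever it is. This yields $m$-Tamari lattices of type $B$ that generalize the lattice of Thomas and Reading and are graphs of regular subdivisions of cyclohedra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

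Orienting the edges of a suitable associahedron by a linear functional produces the Hasse diagram of the \emph{Tamari lattice}. Questions on diagonal coinvariants led to two extensions of this lattice: the \emph{$m$-Tamari lattices}~\cite{BPR}, and the \emph{$\nu$-Tamari lattices}~\cite{PRV}, indexed by a lattice path $\nu$. Ceballos, Padrol and Sarmiento showed that the geometry extends too. They realized each $\nu$-Tamari lattice by a triangulation, by a mixed subdivision, and by a tropical polyhedral complex with a linear orientation~\cite[Theorems~1.1 and~1.3]{CPS}.

In type $B$ they obtained the geometry without the lattice. To a word with black nodes $I$ and white nodes $J$ they attached the \emph{$(I,J)$-cyclohedron}, whose vertices are \emph{cyclic $(I,J)$-trees} and whose edges are flips. Their order $\TamB$ on these trees is the type $B$ Tamari lattice of Thomas~\cite{Thomas} and Reading~\cite{Reading} when the colors alternate. In general it is not a lattice, is not induced by a linear functional on their realization, and does not give shellings~\cite[Remarks~7.4, 8.6 and~9.5]{CPS}. They asked when it is a lattice, and whether some other orientation of the same graph is a lattice~\cite[Remark~7.4 and Question~7.6]{CPS}. We answer both questions.

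\subsection{A lattice for every cyclohedron}

Write a lattice path as a word, with $\bullet$ for an east step and $\circ$ for a north step. Rotating a word does not change its cyclic trees, and every word with both colors has a rotation of the form $\circ\,\nu\,\bullet$. The next result therefore covers all pairs $(I,J)$.

\begin{theorem}[Theorem~\ref{thm:rooted}, Propositions~\ref{prop:facial} and~\ref{prop:uniform}]\label{thm:A}
Let $\nu$ be a lattice path from $(0,0)$ to $(a,b)$, and let $(I,J)$ have the word $\circ\,\nu\,\bullet$. The $\binom{a+b}{a}$ cyclic $(I,J)$-trees form a congruence uniform lattice $\cR$ whose Hasse diagram is:
\begin{enumerate}
\item the dual graph of a regular triangulation of the whole product $\Delta_a\times\Delta_b$;
\item the dual graph of a coherent fine mixed subdivision of a dilated simplex;
\item the edge graph of the $(I,J)$-cyclohedron, oriented by a linear functional.
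\end{enumerate}
The trees containing a given arc form an interval, and every linear extension is a shelling. Every Tamari lattice of a lattice path is an interval of some $\cR$.
\end{theorem}

The three complexes come from the triangulation in~\cite{CPS}. What is new is the lattice, which we call the \emph{rooted $(I,J)$-Tamari lattice}. It depends on a root, that is, on the factor $\bullet\circ$ at which the cyclic word is cut open.

\subsection{Uniqueness}

For alternating words, $\cR$ is not the lattice of Thomas and Reading. One would like a version of Theorem~\ref{thm:A} that extends their orientation to all pairs. This is impossible if the interval property is to be kept (Remark~\ref{rem:noTR}). Call a lattice on the cyclic trees \emph{facial} if its Hasse diagram is the flip graph and the trees containing any given arc form an interval.

\begin{theorem}[Section~\ref{sec:unique}]\label{thm:B}
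Suppose that the cyclic word of $(I,J)$ has $\kappa\ge3$ runs of each color, all of length at least two. Then the only facial lattices are the $\kappa$ rooted lattices and their duals.
\end{theorem}

\subsection{Extensions of the lattice of Thomas and Reading}

The order of~\cite{CPS} is a lattice for the following pairs and no others. (It is a chain if $|I|\le2$ or $|J|=1$.)

\begin{theorem}[Theorems~\ref{thm:white} and~\ref{thm:twisted}]\label{thm:C}
Let $|I|\ge3$ and $|J|\ge2$, and rotate the word so that it ends with $\max I$. Then $\TamB$ is a lattice if and only if this word begins with $\circ$ and all its factors $\bullet\bullet$ lie in its final run. In that case its Hasse diagram is the edge graph, oriented by a linear functional, of a polyhedral complex isomorphic to the $(I,J)$-cyclohedron.
\end{theorem}

In particular, the Fuss--Catalan posets of~\cite[Definition~8.7]{CPS} are not lattices for $m,n\ge2$. The posets of the mirror words are.

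\begin{corollary}\label{cor:fuss}
For all $m,n\ge1$, the word $\circ(\bullet\circ^m)^n\bullet$ gives a lattice $\TamB$ with $\binom{mn+n}{n}$ elements, which is the type $B_n$ Tamari lattice for $m=1$. Its Hasse diagram is the edge graph of a regular subdivision of an $n$-dimensional cyclohedron, oriented by a linear functional.
\end{corollary}

\subsection{Related lattices in the literature}

The type $A$ theory now extends to the framing lattices of acyclic flow graphs~\cite{vBC}, which have tropical realizations~\cite{FCB}. Cyclohedral triangulations have also been studied through flows~\cite{vB,ABD}. The Fuss--Catalan Cambrian lattices of~\cite{STW} exist in all finite types, but in type $A$ they are not the $m$-Tamari lattices. We know of no earlier answer to the two questions above.

The closest result is due to Adenbaum, Barnard, Hlavacek, Kagy, Lesnevich, Nasr and Waddle~\cite{ABH}. They proved that the maximal tubings of a cycle form a congruence uniform lattice. This is the alternating case of Theorem~\ref{thm:A} (Remark~\ref{rem:tubings}). G\'elinas and Yang~\cite{GY} generalized the lattice property in another direction, to cyclic interval hypergraphic polytopes.

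Several of our tools have precedents. Parent maps are a cyclic variant of bracket vectors~\cite{HT,CPS2}. The blocks of Lemma~\ref{lem:blocks} extend the description in~\cite{ABH} of the tubings of a cycle by cutting it into a path. The proof of Theorem~\ref{thm:B} uses three-dimensional non-lattices of the kind found by Barnard and McConville~\cite{BM}. The linear forms in Section~\ref{sec:twisted} are modelled on the facet normals of the cyclohedra of Hohlweg and Lange~\cite{HL}.

\subsection{Structure of the paper}

Section~\ref{sec:flips} recalls what we need from~\cite{CPS}. Part~1 proves Theorems~\ref{thm:A} and~\ref{thm:B}. Part~2 proves Theorem~\ref{thm:C} and Corollary~\ref{cor:fuss}, and does not use Section~\ref{sec:unique}.

\section{The cyclohedral triangulation and its flips}\label{sec:flips}

We identify $I$ and $J$ with the nonempty sets of black and white positions in a word of length $N$, and extend the coloring $N$-periodically to $\mathbb Z$. A \emph{run} is a maximal sequence of consecutive nodes of one color. An \emph{arc} is a pair $(i,j)\in I\times J$. It is \emph{forward} if $i<j$ and \emph{backward} otherwise. Its \emph{lifts} are the intervals $[a,c]$ with $a\equiv i$, $c\equiv j \pmod N$ and $0<c-a<N$. We also denote this arc by $(a,c)$.

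Two arcs \emph{cross} if they have lifts $[a,c]$ and $[b,d]$ with $a<b<c<d$. A \emph{forest} is a set of pairwise non-crossing arcs, and a \emph{tree} is a maximal forest. These are the cyclic forests and trees of~\cite[Definition~6.2]{CPS}. A forest $F$ is \emph{covering} if it has no isolated node. Its \emph{star} $\st(F)$ is the set of trees containing it. Two trees are related by a \emph{flip} if they differ in one arc.

\begin{theorem}[{\cite[Corollary~6.3, Lemmas~6.4 and~8.3, Theorems~8.5, 9.2 and~9.3]{CPS}}]\label{thm:CPS}
The trees are spanning trees on $I\sqcup J$. They index the maximal simplices of a regular triangulation of $\Delta_{|I|-1}\times\Delta_{|J|-1}$, whose $h$-vector has entries $\binom{|I|-1}{k}\binom{|J|-1}{k}$. If $\mathsf h$ is a height function inducing it, the forests are the sets of tight inequalities of the nonempty faces of the simple polyhedron
\[
\cP=\{(x,y)\in\RR^J\times\RR^I : x_j-y_i\le \mathsf h(i,j)\text{ for all arcs}\}\,/\,\RR(1,\dots,1).
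\]
The bounded faces correspond to the covering forests. Their projections to the $x$-coordinates are the cells of the $(I,J)$-cyclohedron.
\end{theorem}

So the flip graph is connected, and an arc of a tree can be flipped if and only if neither endpoint is a leaf. Arcs with a common endpoint do not cross. A \emph{short} arc, one with a lift of length one, crosses nothing and lies in every tree.

We use the following observation throughout. An arc with an endpoint in the interior of a lift $[b,c]$ either has a lift inside $[b,c]$ or crosses $(b,c)$. An arc with no such endpoint crosses no arc inside $[b,c]$. Hence, in a tree containing $(b,c)$, the arcs inside $[b,c]$ form a spanning tree of that interval. We call it a \emph{tree on $[b,c]$}.

The \emph{mirror} of a word is obtained by reversing it and exchanging the colors. This operation preserves crossings.

\begin{lemma}\label{lem:flip}
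Suppose that a flip between $T$ and $T'$ exchanges the arcs with lifts $[a,c]$ and $[b,d]$, where $a<b<c<d$. Then $F=T\cap T'$ contains $(b,c)$ and $(a,d)$, and one of its two components is a tree on $[b,c]$.
\end{lemma}

\begin{proof}
A lift with exactly one endpoint in $[b,c]$ crosses $[a,c]$ if that endpoint is black, and $[b,d]$ if it is white. So every arc of $F$ with an endpoint in $[b,c]$ lies inside it. In particular $(b,c)$ crosses no arc of $T$ or $T'$, and lies in $F$ by maximality. Thus $[b,c]$ carries a component of $F$.

If $d-a<N$, a lift crossing $[a,d]$ crosses $[a,c]$ or $[b,d]$, so $(a,d)\in F$. If $d-a>N$, apply the first paragraph to the lifts $[b,d]$ and $[a+N,c+N]$.
\end{proof}

Thus a flip that replaces $(i,j)$ by $(i',j')$ keeps the arcs $(i',j)$ and $(i,j')$.

\part{The rooted order}

\section{The rooted \texorpdfstring{$(I,J)$}{(I,J)}-Tamari lattice}\label{sec:rooted}

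In this section $1$ is white and $N$ is black. The short arc $(N,1)$ is the \emph{root arc}. We root each tree $T$ at the node $1$ and write $p_T(i)$ for the parent of $i\in I$, so that $p_T(N)=1$. Let $\le_i$ be the total order on $J$ that lists first the nodes $j>i$ increasingly, and then the nodes $j<i$ decreasingly. We compare maps $I\to J$ entrywise, using $\le_i$ in entry $i$.

\begin{definition}
A flip that removes the arc $(i,j)$ from $T$ is \emph{increasing} if $j$ is a child of $i$ in $T$, and \emph{decreasing} otherwise. The order $\cR$ is generated by the increasing flips.
\end{definition}

\begin{theorem}\label{thm:rooted}
$\cR$ is a lattice. We have $T\le U$ if and only if $p_T\le p_U$, and $p_{T\wedge U}=\min(p_T,p_U)$. The Hasse diagram is the edge graph of the $(I,J)$-cyclohedron, oriented by $\omega=\sum_{j\in J}(x_1-x_j)$.
\end{theorem}

\subsection{Orientation of the edges}

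\begin{lemma}\label{lem:pivot}
Each flip is increasing in exactly one direction. An increasing flip replacing $(i,j)$ by $(i',j')$ changes $p_T$ only at $i'$, from $j$ to $j'$, and $j<_{i'}j'$. Moreover, $p_T(i)$ is always the $\le_i$-largest neighbor of $i$.
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{lem:flip}, and let $K$ be the component of $F$ avoiding the root arc. Exactly one of $(i',j)$ and $(i,j')$ lies in $K$. The flip is increasing when it is $(i',j)$. In that case $K$ hangs from $j$ before the flip and from $i'$ after it, so the only black node whose parent changes is $i'$.

If $K$ is the tree on $[b,c]$, its node set is the ordinary interval $[i',j]$. Its white nodes form an initial segment of $\le_{i'}$ that avoids $j'$. Otherwise the other component is a tree on $[i,j'+N]$. Then the white nodes of $[1,j']$ form a final segment of $\le_{i'}$ that avoids $j$. In both cases $j<_{i'}j'$.

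The last claim is clear if $i=N$ or $i$ is a leaf. Otherwise $(i,p_T(i))$ admits a decreasing flip. It deletes this neighbor of $i$, keeps the others, and lowers the parent of $i$. Induction on the degree of $i$ finishes the proof.
\end{proof}

We call $(i',j)$ the \emph{pivot} of the flip. Note that
\begin{equation}\label{eq:one}
\text{at most one increasing flip of $T$ changes a given entry $p_T(i)$,}
\end{equation}
since it must remove the arc from $p_T(i)$ to its parent. The mirror operation exchanges increasing and decreasing flips, and preserves pivots.

\begin{lemma}\label{lem:source}
The functional $\omega$ strictly increases along increasing flips. Each star contains exactly one tree with no decreasing flip within the star, and exactly one with no increasing flip within the star.
\end{lemma}

\begin{proof}
Normalize $x_1=0$. Let $e=(i,j)\in T$ be different from the root arc, and let $K$ be the component of $T\setminus e$ avoiding $1$. Along the edge of $\cP$ that releases $e$, the coordinates of $K$ move by a common amount and the others stay fixed. The amount is negative if $j\in K$ and positive if $i\in K$. So $\omega$ increases if $j\in K$, is constant if $K=\{i\}$, and decreases otherwise. The last case is that of a decreasing flip.

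Let $F$ be a forest, which we may assume contains the root arc. A tree with no decreasing flip in $\st(F)$ minimizes $\omega$ on the face of $F$. The minimizers form a face without bounded edges, which has only one vertex. The other claim follows by mirror symmetry.
\end{proof}

\subsection{Parent maps}

Comparing lifts shows that, for $i<k$, the arcs $(i,j)$ and $(k,l)$ cross if and only if
\begin{equation}\label{eq:cross}
\text{(A)}\ \ j>k\text{ and }j<_k l,\qquad\text{or}\qquad\text{(B)}\ \ l<k\text{ and }l<_i j.
\end{equation}
Call $p\colon I\to J$ a \emph{parent map} if $p(N)=1$ and the arcs $(i,p(i))$ form a forest.

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
\emph{Bijection.} Let $p$ be a parent map with forest $F$. A tree $T\in\st(F)$ has $p_T=p$ if and only if it has no decreasing flip in $\st(F)$. By Lemma~\ref{lem:source}, there is exactly one such tree $T_p$.

\emph{Minima.} Let $r=\min(p,q)$ for parent maps $p,q$. If $r$ has a crossing of type (A) at $i<k$, so does whichever of $p,q$ agrees with $r$ at $i$. For type (B), use the one that agrees with $r$ at $k$. Hence $r$ is a parent map. The constant map $1$ is the largest parent map, so the parent maps form a lattice.

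\emph{Order.} By Lemma~\ref{lem:pivot}, $T\le U$ implies $p_T\le p_U$. Conversely, let $p<q$ and $D=\{i:p(i)\ne q(i)\}$. Let $i$ be the largest element of $D$ with $p(i)>i$, or $\min D$ if there is none. Obtain $q'$ from $q$ by lowering the entry $i$ to $p(i)$.

We claim that $q'$ is a parent map. If not, $(i,p(i))$ crosses $(k,q(k))$ for some $k\in D$. Suppose that $i<k$. Type (B) would give a crossing in $q$, so $p(i)>k$. Since $p$ has no crossing, $p(k)>k$, contrary to the choice of $i$. Suppose that $k<i$. Type (A) would give a crossing in $q$, so $p(i)<i$. Then $i=\min D$, again a contradiction.

By induction on $|D|$ it suffices to prove $T_{q'}\le T_q$. Let $F=\{(k,q(k)):k\neq i\}$. Starting from $T_q$ or $T_{q'}$, flip the arc from $i$ to its parent until $i$ is a leaf. Only the entry $i$ changes, and the final tree has no decreasing flip in $\st(F)$. So both paths end at the same tree. By~\eqref{eq:one}, one path contains the other. Since $q'(i)<_iq(i)$, we get $T_{q'}\le T_q$.

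\emph{Covers.} Let $T\to T'$ be an increasing flip changing the entry $i$. Every step of an increasing path from $T$ to $T'$ changes this entry, so its first step is $T\to T'$ by~\eqref{eq:one}. Thus all flips are covers. Lemma~\ref{lem:source} gives the orientation.
\end{proof}

Items (1)--(3) of Theorem~\ref{thm:A} now follow from Theorem~\ref{thm:CPS} and the Cayley trick~\cite{HRS}. The latter identifies regular triangulations of $\Delta_a\times\Delta_b$ with coherent fine mixed subdivisions of $(a+1)\Delta_b$, preserving dual graphs.

\begin{example}
For the word ${\circ}{\bullet}{\circ}{\bullet}{\circ}{\bullet}$, write $p$ as $p(2)p(4)$. Then $\cR$ is the hexagon with chains $35<55<15<11$ and $35<33<31<11$.
\end{example}

\begin{remark}\label{rem:tubings}
A \emph{gap} is a factor $\circ\bullet$ of the cyclic word. For an alternating word, number the gaps from left to right, and send each non-short arc to the set of gaps under it. Trees become maximal tubings of a cycle. In the flip from $(a,c)$ to $(b,d)$, the top vertices of the two tubes are the gaps $(b-1,b)$ and $(c,c+1)$. The flip is increasing exactly when the first has the smaller number. This is the order studied in~\cite{ABH}.
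\end{remark}

\subsection{Intervals, shellings and congruences}

\begin{proposition}\label{prop:facial}
Every star is an interval of $\cR$, and every linear extension is a shelling. Exactly $\binom{|I|-1}{k}\binom{|J|-1}{k}$ elements have $k$ lower covers. Every $\nu$-Tamari lattice occurs as a star for some word.
\end{proposition}

\begin{proof}
If an increasing flip removes $(i,j)$, then $j<_ip(i)$ from that moment on, by Lemma~\ref{lem:pivot}. An increasing flip that adds $(i,j)$ sets $p(i)=j$. So a removed arc never returns along an increasing path. Stars are therefore order convex, and they are intervals by Lemma~\ref{lem:source}.

It follows that a forest $F\subseteq T$ lies in no earlier tree of a linear extension if and only if it contains every arc removable from $T$ by a decreasing flip. This is the shelling condition. It also identifies the $h$-vector with the distribution of the number of lower covers.

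Finally, let $w$ begin with $\bullet$ and end with $\circ$, and take the word $\circ\,w\,\bullet$. The star of $\{(2,N-1),(N,N-1)\}$ is identified with the set of trees on $[2,N-1]$. Its increasing flips are those from $(a,c)$ to $(b,d)$ with $a<b<c<d$. By~\cite[Section~3]{CPS}, these posets are exactly the $\nu$-Tamari lattices.
\end{proof}

In a finite lattice, the join-irreducible elements map onto the join-irreducible congruences, and so do the meet-irreducible elements. The lattice is \emph{congruence uniform} if both maps are bijections. The number of join-irreducible congruences is the length of the distributive lattice of congruences. See~\cite{Regions}.

\begin{proposition}\label{prop:uniform}
$\cR$ is congruence uniform.
\end{proposition}

\begin{proof}
Let $E=(I\setminus N)\times(J\setminus 1)$. Let $T_{i,j}$ be the meet of all trees with $p(i)\ge_ij$. Each tree $T$ is the join of the $T_{i,p_T(i)}$, and $T_{i,j}$ is the minimum if $i=N$ or $j$ is $\le_i$-minimal. So there are at most $|E|$ join-irreducible elements. By mirror symmetry there are at most $|E|$ meet-irreducible ones. It remains to find a chain of $|E|+1$ congruences.

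List the forward arcs of $E$ and then the backward ones, each by increasing $|i-j|$. This list is compatible with every $\le_i$. For an initial segment $S$, replace $p_T(i)$ by $\infty$ whenever $(i,p_T(i))\notin S$. This truncation commutes with minima, so its fibers define an equivalence $\theta_S$ compatible with meets. The classes are convex and closed under meets, hence connected by covers. A cover lies within a class if and only if its pivot is not in $S$.

Thus $\theta_S$ is the equivalence generated by the covers with pivot outside $S$. This description is mirror symmetric, so $\theta_S$ is compatible with joins too.

Finally, every $(i,j)\in E$ is a pivot. Indeed, take a tree containing $(i,j)$, flip downwards at $i$ until $p(i)=j$, and then climb to the maximum. The first step that changes $p(i)$ has pivot $(i,j)$. So the $\theta_S$ are distinct.
\end{proof}

\section{The uniqueness of the rooted lattice}\label{sec:unique}

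The rooted lattices and their duals are facial by Proposition~\ref{prop:facial}. For the converse, we show that the direction of a flip depends only on two gaps, and then examine three gaps at a time. We view gaps as half-integers. The white and black nodes next to a gap $u$ are $u^\circ$ and $u^\bullet$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix a facial lattice. All stars are intervals, being intersections of intervals.

\emph{Signs.} The stars of two crossing arcs are disjoint intervals $[A,B]$ and $[A',B']$. We cannot have both $A\le B'$ and $A'\le B$, since $A\vee A'$ would lie in both. So all flips that exchange two given arcs have the same direction. For a flip with lifts as in Lemma~\ref{lem:flip}, set $\sigma(a,b,c,d)=+$ if the tree containing $(a,c)$ is the lower one, and $-$ otherwise.

\emph{Reduction to gaps.} Suppose that $b+1$ is black. Replace the component on $[b,c]$ by a tree on $[b,c]$ containing $(b+1,c)$. This gives a flip between trees $T\ni(a,c)$ and $T'\ni(b,d)$, where $b$ is a leaf in $T$ and has only the neighbors $c,d$ in $T'$. Flip $(b,c)$ in $T'$ to obtain $T''$. The new arc joins $d$ to a neighbor of $c$ and does not cross $(b+1,c)$, so it is $(b+1,d)$.

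Since $b$ is a leaf in $T$ and $T''$, the star of $T'\setminus\{(b,c),(b,d)\}$ is the path $T,T',T''$. It is an interval, hence a chain. Therefore
\[
\sigma(a,b,c,d)=\sigma(b,b+1,c,d).
\]
Symmetrically, $\sigma(a,b,c,d)=\sigma(a,b,c-1,c)$ if $c-1$ is white.

If $b$ is the last node of its run, then $b-1$ is black, and we must have $a=b-1$. Otherwise an arc at $b-1$ would end in $[b,c]$, contrary to Lemma~\ref{lem:flip}. So in every case we can replace $a,b$ by the last two nodes of the run of $b$ without changing the sign. Likewise we can replace $c,d$ by the first two nodes of the run of $c$.

The sign thus depends only on the gap $u$ before the run of $b$ and the gap $v$ after the run of $c$, where $u<v\le u+N$. Denote it by $\sigma(u,v)$, and put $\tau(u)=\sigma(u,u+N)$.

For $u<v<u+N$, choose trees on $[u^\bullet,v^\circ]$ and $[v^\bullet,u^\circ+N]$. Their union is completed by $(u^\bullet,u^\circ)$ or by $(v^\bullet,v^\circ)$. These two arcs cross twice. Reading the flip at each of the two crossings gives
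\begin{equation}\label{eq:anti}
\sigma(v,u+N)=-\sigma(u,v).
\end{equation}

\emph{Three gaps.} Let $u<v<w<u+N$, and put
\[
(\delta_1,\delta_2,\delta_3)=\bigl(\sigma(u,v),\sigma(v,w),\sigma(w,u+N)\bigr).
\]
We claim that exactly one $\delta_r$ equals $\tau(u)$. By duality assume $\tau(u)=-$.

Take the arc $(u^\bullet,u^\circ)$ together with trees on $[u^\bullet+1,v^\circ]$, $[v^\bullet,w^\circ]$ and $[w^\bullet,u^\circ+N-1]$. Give the names $0,\dots,5$ to
\[
u^\bullet,\quad u^\bullet+1,\quad v,\quad w,\quad u^\circ+N-1,\quad u^\circ+N.
\]
The arcs that can be added to this forest are the nine diagonals $rs$ of a hexagon, where $rs$ joins the black node of $r$ to the white node of $s$. So its star consists of the triangulations of the hexagon. For $q<r<s<t$, the flip from $qs$ to $rt$ has a sign $\sigma_{rs}$ depending only on $r,s$, namely
\[
\sigma_{12}=-\sigma_{24}=\delta_1,\qquad \sigma_{23}=\delta_2,\qquad \sigma_{34}=-\sigma_{13}=\delta_3,\qquad \sigma_{14}=-.
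\]

If $\delta_1=\delta_2=\delta_3$, the five triangulations containing $04$ include two minimal ones, which is impossible. It remains to exclude exactly two minus signs. Below, arrows denote covers.

For $(-,+,-)$, both $A=\{02,03,35\}$ and $B=\{13,15,35\}$ cover $\{03,13,35\}$, and
\begin{gather*}
A\to C=\{02,25,35\},\qquad B\to\{15,25,35\}\to C,\\
A\to\{02,03,04\}\to D=\{02,04,24\}\to E=\{02,24,25\},\\
B\to\{13,14,15\}\to\{04,13,14\}\to\{04,14,24\}\to D.
\end{gather*}
For $(-,-,+)$, both $A=\{15,24,25\}$ and $B=\{04,14,24\}$ cover $\{14,15,24\}$, and
\begin{gather*}
A\to C=\{02,24,25\},\qquad B\to\{02,04,24\}\to C,\\
A\to\{15,25,35\}\to\{13,15,35\}\to D=\{03,13,35\}\to E=\{02,03,35\},\\
B\to\{04,13,14\}\to\{03,04,13\}\to D.
\end{gather*}
In both cases $C=A\vee B\le D\le E$, while $C$ and $E$ share a diagonal that $D$ lacks. This contradicts the convexity of stars. The case $(+,-,-)$ reduces to the second one by relabeling $r\mapsto5-r$ and dualizing. The claim follows.

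\emph{Conclusion.} The claim applies to each of the three gaps, so $\tau$ is constant. Dualize so that $\tau=-$. By~\eqref{eq:anti}, the rule ``$u$ beats $v$ if $\sigma(u,v)=+$'' defines a tournament on the gaps modulo $N$. By the claim it has no directed triangle, so some gap $u_1$ beats all others.

List the gaps as $u_1<\dots<u_\kappa<u_1+N$. The claim for $u_1,u_r,u_s$ gives $\sigma(u_r,u_s)=+$ for $1<r<s$. Take as root the factor $\bullet\circ$ between $u_\kappa$ and $u_1+N$. Then $\sigma(a,b,c,d)=+$ exactly when $[b,c]$ avoids the root arc. This is the rooted order.
\end{proof}

\begin{remark}\label{rem:noTR}
Choose a tree on each interval between consecutive gaps. The star of their union has the flip graph of the alternating word with $\kappa$ gaps, and it is the vertex set of a cyclohedral cell. Under the hypotheses of Theorem~\ref{thm:B}, every facial lattice restricts on this cell to the self-dual lattice of Remark~\ref{rem:tubings}. For $\kappa\ge3$ that lattice is not a Cambrian lattice of type $B$~\cite{BM,ABH}. In particular it is not the lattice of Thomas and Reading.
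\end{remark}

\part{The order of Thomas and Reading}

\section{The cyclic \texorpdfstring{$(I,J)$}{(I,J)}-Tamari poset}\label{sec:white}

In $\TamB$, a flip goes up if it increases the black endpoint of the flipped arc. We work with the mirror convention. Say that a flip from $(i,j)$ to $(i',j')$ \emph{raises} the tree if $j<j'$, and \emph{lowers} it otherwise. Let $\cW$ be the resulting poset. It is dual to the poset $\operatorname{Tam}^B$ of the mirror word.

Moving initial black nodes to the end does not change $\cW$, so we assume that $1$ is white. If $|I|=1$ or $|J|=1$ there is only one tree. If $|J|=2$ there are $|I|$ trees. The degree of the node $1$ then ranges from $|I|$ to $1$, dropping by one at each raising flip, so $\cW$ is a chain.

\begin{definition}
A word beginning with $\circ$ is \emph{admissible} if it ends with $\bullet$ and all its factors $\circ\circ$ lie in its initial run.
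\end{definition}

\begin{theorem}\label{thm:white}
If the word is admissible, then $\cW$ is a lattice whose Hasse diagram is the flip graph. If it is not admissible, $|I|\ge2$ and $|J|\ge3$, then $\cW$ is not a lattice.
\end{theorem}

\subsection{Blocks and coordinates}

Assume that the word is admissible, so that the notation of Section~\ref{sec:rooted} applies. The \emph{blocks} of a tree are the components of its subgraph of forward arcs.

\begin{lemma}\label{lem:blocks}
Each block is a single node or a tree on an interval. Exactly one node of each block meets backward arcs. It is either the last node and white (a \emph{left block}), or the first node and black (a \emph{right block}). The left blocks precede the right blocks.

The backward arcs form a sequence that starts with $(N,1)$. Each step either moves the white endpoint to the next left block, or moves the black endpoint to the previous right block.
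\end{lemma}

\begin{proof}
Forward arcs are nested or disjoint. So the blocks are the trees under the maximal forward arcs, and the remaining nodes. No backward arc has an endpoint in the interior of a block.

By~\eqref{eq:cross}, backward arcs $(i,j)$ and $(k,l)$ with $i<k$ cross if and only if $j<l$. So the backward arcs can be listed with weakly decreasing black endpoints and weakly increasing white endpoints. The last arc shows that all these white endpoints precede all these black endpoints. Hence each block contains at most one endpoint. Since the tree is connected, each block contains one, and consecutive arcs in the list share an endpoint.
\end{proof}

We call the first node of a right block a \emph{head}. For $i\in I$ define
\begin{align*}
f_T(i)&=\max\bigl(\{i\}\cup\{j:(i,j)\in T\}\bigr),\\
g_T(i)&=\min\{l:(k,l)\in T\text{ is backward and }k\le i\},
\end{align*}
with $\min\varnothing=\infty$. Put $\Phi(T)=(f_T,g_T)$. We compare these vectors entrywise in the usual order of the integers.

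The function $g_T$ is weakly decreasing, constant on blocks, and finite exactly on the right blocks. By Lemma~\ref{lem:pivot}, $p_T(i)=g_T(i)$ for heads, and $p_T(i)=f_T(i)$ for the other black nodes. Since $f_T$ determines the blocks, $\Phi$ is injective.

\begin{lemma}\label{lem:lower}
Let a lowering flip replace $(i,j)\in T$ by $(i',j')$.
\begin{enumerate}
\item[(a)] If $(i,j)$ is forward, then $j=f_T(i)$. The flip decreases $f(i)$ and changes no other entry of $\Phi$.
\item[(b)] If $(i,j)$ is backward, then $(i',j')$ is backward, $i'<i$, and $j'<j$ are the two largest backward neighbors of $i$. Only entries $g(k)$ with $i'\le k<i$ change, and they decrease.
\end{enumerate}
Distinct lowering flips of $T$ change disjoint sets of entries.
\end{lemma}

\begin{proof}
(a) The new arc has an endpoint strictly between $i$ and $j$. If $i$ had a neighbor $l>j$, the new arc would lie inside $[i,l]$, and crossing $(i,j)$ would force $j'>j$. So $j=f_T(i)$. The entry $f(i')$ is unchanged because $(i',j)$ is kept.

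If $i$ is not a head, then $p_T(i)=j$, and the flip only changes $p_T(i)$ to another forward neighbor. So $g$, which depends only on the backward arcs $(k,p_T(k))$, is unchanged. If $i$ is a head, then $i<i'<j$. The backward arc $(i,p_T(i))$ is kept and $p_T(i)\le j'$, so again $g$ is unchanged.

(b) If $(i',j')$ were forward, the kept arcs $(i',j)$ and $(i,j')$ would cross. So it is backward, and $i'<i$ because it crosses $(i,j)$. It crosses every backward arc $(i,l)$ with $l>j'$, which gives the claim on neighbors. The claim on $\Phi$ holds because $(i,j')$ is kept.

For the last statement, only two flips of type (b) need attention. Let them remove $(i,j)$ and $(k,l)$, where $i<k$. The second adds $(k',l')$ with $l'<l\le j$ and keeps $(i,j)$. Hence $k'\ge i$.
\end{proof}

For a forward arc $(i,j)\in T$ with $j>i+1$, let $j^\flat$ be the largest among $i$ and the neighbors of $i$ smaller than $j$. Then
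\begin{equation}\label{eq:split}
j^\flat+1\text{ is black}\qquad\text{and}\qquad(j^\flat+1,j)\in T.
\end{equation}
The first claim holds by admissibility if $j^\flat>i$, and because $T$ contains all short arcs if $j^\flat=i$. For the second, an arc of $T$ crossing $(j^\flat+1,j)$ would start in $[i,j^\flat]$ and end strictly between $j^\flat$ and $j$. It would contradict the definition of $j^\flat$ or cross $(i,j^\flat)$.

\subsection{The lattice property}

\begin{lemma}\label{lem:descent}
If $\Phi(T)\not\le\Phi(U)$, then some lowering flip of $T$ gives a tree $T'$ with $\Phi(T')\ge\min(\Phi(T),\Phi(U))$.
\end{lemma}

\begin{proof}
Call a black node $i$ \emph{bad} if $f_T(i)>f_U(i)$. Leaves are taken in $T$. We first note:

\smallskip
$(*)$ \emph{If $i<f_U(i)<f_T(i)=j$, then the largest neighbor $k$ of $j$ in $T$ with $i\le k<f_U(i)$ is a bad non-leaf.}
\smallskip

Indeed, $f_U(k)\le f_U(i)<j\le f_T(k)$. If $k$ were a leaf, then~\eqref{eq:split} would make $k+1$ a larger such neighbor.

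\emph{Case 1: there is a bad non-leaf.} Let $i$ be the largest one, and let $j=f_T(i)$. The arc $(i,j)$ is not in $U$, so it is not short. By~\eqref{eq:split} it can be flipped. The flip lowers $T$ and only changes $f(i)$, to $j^\flat$. If $f_U(i)>j^\flat$, then~\eqref{eq:split} and $(*)$ give a larger bad non-leaf. So $j^\flat\ge f_U(i)$, as required.

\emph{Case 2: all bad nodes are leaves.} Then no head of $T$ is bad, so each right block of $T$ lies in a block of $U$. By $(*)$, a bad node $i$ has $f_U(i)=i$, so $\{i\}$ is a right block of $U$. Such an $i$ must lie in a left block of $T$, whence $g_U(i)<g_T(i)=\infty$. We draw two conclusions. First, $g_T\not\le g_U$. Second, the last node $l$ of a left block of $U$ also ends a block of $T$, since a forward arc of $T$ passing over $l$ would start at a bad node in a left block of $U$.

Suppose that $g_T>g_U$ on some right block of $T$; both functions are constant there. Take the rightmost such block, with head $i$, and put $j=g_T(i)$. Since $j>1$, there is a next head $k>i$, and $g_T(k)\le g_U(k)\le g_U(i)<j$. So the sequence of Lemma~\ref{lem:blocks} has consecutive terms $(k,j'),(k,j),(i,j)$, where $j'$ ends the block before that of $j$. Replacing $(k,j)$ by $(i,j')$ is a lowering flip. It only changes $g$ on the block of $i$, to $j'$. Since $g_U(i)<j$ ends a block of $T$, we have $j'\ge g_U(i)$.

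Otherwise $g_T\le g_U$ on the right blocks of $T$, and some black node in a left block of $T$ lies in a right block of $U$. Let $[b,j]$ be the last left block of $T$. By admissibility $b<j$. Let $l$ end the last left block of $U$. Then $l<j$, so $l\le b-1$, and $g_U\le l$ on all black nodes after $l$. In particular $g_T(j+1)<j$, so the sequence of backward arcs ends with $(j+1,b-1),(j+1,j)$. Replacing $(j+1,j)$ by $(b,b-1)$ is a lowering flip. It only changes $g$ on $[b,j]$, to $b-1\ge l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:white}]
\emph{Admissible words.} By Lemma~\ref{lem:lower}, $\Phi$ is order preserving. Given $T$ and $U$, repeated use of Lemma~\ref{lem:descent} gives $T'\le T$ with $\Phi(T')=\min(\Phi(T),\Phi(U))$. If $\Phi(U)\le\Phi(T)$, then $T'=U$ by injectivity. So $\Phi$ is an order embedding whose image is closed under minima.

Let $z$ be the last white node, and take a tree containing all arcs $(i,z)$. It has $f(i)=z$ and $g(i)=\infty$ for $i<z$, and $g(i)=z$ for $z<i<N$. These values are the largest possible, and the other entries are the same in all trees. So $\cW$ has a maximum and is a lattice. By Lemma~\ref{lem:lower}, the trees obtained from $T$ by lowering flips are pairwise incomparable. Hence every flip is a cover.

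\emph{Other words.} A \emph{fan} at $j$ is a tree containing all arcs $(i,j)$. A fan at $1$ minimizes the sum of the white endpoints, so it is a minimal element. Likewise a fan at the last white node is maximal. It suffices to find a nonempty lower set missing a fan of the first kind, or a nonempty upper set missing one of the second kind.

Suppose that the word ends with $\bullet$. Then it has white nodes $j,j+1$ with black nodes on both sides. Consider the trees with no forward arc $(i,l)$ such that $i<j<l$. They form a lower set, because a lowering flip can add $(i,l)$ only if $i$ already has a neighbor larger than $l$. This set contains every tree with a backward arc at $j$. But if $i$ is the last black node before $j$, then $(i,j+1)$ belongs to a fan at $1$.

Suppose that the word ends with $\circ\circ$, and let $a$ be the first black node. Consider the star of the arcs from $a$ to $N-1,N,1,\dots,a-1$. In all its trees the nodes $N,1,\dots,a-1$ are leaves. So a flip leaving the star removes $(a,N-1)$. The new arc lies inside $[a,N]$ and hence ends at $N$. The star is therefore a lower set, and it contains no fan at $1$.

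Suppose that the word ends with $\bullet\circ$, and let $a=N-1$. Consider the trees containing a backward arc $(a,l)$ with $l>1$, which exist since $|J|\ge3$. In such a tree $N$ is a leaf attached to $a$, and hence $(a,1)$ is present. A raising flip that removes $(a,l)$ adds some $(k,l')$ with $l'>l$ and keeps $(a,l')$. Here $l'\ne N$, because $(k,N)$ crosses $(a,1)$. So these trees form an upper set, and it contains no fan at $N$.
\end{proof}

\section{A twisted realization of the \texorpdfstring{$(I,J)$}{(I,J)}-cyclohedron}\label{sec:twisted}

To obtain $\cW$ from a linear functional we change the facet normals of $\cP$. Let the word be admissible, with last white node $z$. For $i\in I$, let $i^-$ and $i^+$ be the nearest white nodes before and after $i$, where $i^+=1$ if $i>z$. On the $(N-1)$-dimensional space $\{(x,y)\in\RR^J\times\RR^I:x_1+x_z=0\}$ define
\[
q(i,j)=\begin{cases}x_j&\text{if }i<j,\\ x_j+x_{i^-}+x_{i^+}&\text{if }j<i,\end{cases}
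\qquad G(i,j)=q(i,j)-y_i.
\]
Place the nodes in order on a circle, with consecutive white nodes at distance $1$ and each black node $i$ within a small distance $\varepsilon$ of $i^+$. Let $\eta(i,j)$ be the square root of the length of the circular arc from $i$ to $j$. Set
\[
\cQ=\{G(e)\le\eta(e)\text{ for all arcs $e$, with equality for the short arcs}\}.
\]

\begin{theorem}\label{thm:twisted}
For small $\varepsilon$, the bounded faces of $\cQ$ form a complex isomorphic to the $(I,J)$-cyclohedron. For large $M$, the functional $\sum_{j\in J}M^j(x_z-x_j)$ increases along raising flips. If the word has no factor $\circ\circ$, the complex projects isomorphically to a regular subdivision of a cyclohedron of dimension $|J|-1$ in the $x$-coordinates.
\end{theorem}

We prove the three assertions in turn.

\subsection{Cells and faces}

We first show that crossing arcs $(i,j)$ and $(k,l)$, with $i<k$, are never both tight. Monotonicity and strict concavity of the square root give $\eta(i,j)+\eta(k,l)>\eta(i,l)+\eta(k,j)$. This settles the claim whenever $G(i,j)+G(k,l)=G(i,l)+G(k,j)$. By~\eqref{eq:cross}, that identity holds outside the following two cases.
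\begin{itemize}
\item If $l<k<j$ and $i,k$ lie in different runs, then
\[G(i,j)+G(k,l)=G(i,k^-)+G(s,l)+G(k,k^+)-G(s,s^+),\]
where $s$ ends the black run following $j$.
\item If $j<i<l<k$, then
\[G(i,j)+G(k,l)=G(s,j)+G(k,i^-)+G(i,i^+)-G(s,s^+),\]
where $s$ ends the black run following $l$.
\end{itemize}
In each case the first two arcs on the right are shorter than the respective arcs on the left, one of them by at least $1$. The third has height at most $\sqrt\varepsilon$, and the fourth is short. So the claim holds for small $\varepsilon$.

Next, let $(x,y)$ satisfy $G\le0$ on all arcs, with equality on the short arcs and on a covering forest. We show that it is zero. Put $t=x_1=-x_z$. From $q(N,j)\le q(N,1)$ we get $x_j\le t$ for all $j$, so $t\ge0$. If $s\ne N$ ends a black run, comparing $q(s,1)$ and $q(s,z)$ with $q(s,s^+)$ gives
\[x_{s^-}\le-t\le x_{s^+}.\]
Each node $j$ of the initial run has a tight arc $(i,j)$, and $q(i,j)\ge q(i,1)$ gives $x_j=t$. The last node of that run is $z$ or some $s^-$, so $t=0$. Every white node outside that run is some $s^+$. Hence $x=0$, and then $y=0$.

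The polyhedron $\cQ$ is nonempty, as it contains the point $x=0$, $y_i=-\eta(i,i^+)$. By the last paragraph it is pointed, and a face on which a covering forest is tight is bounded. At a vertex at least $N-1$ pairwise non-crossing arcs are tight. They form a tree, and their forms $G$ are linearly independent. Releasing a flippable arc gives a bounded edge, which must lead to the flipped tree.

Since the flip graph is connected, every tree is a vertex. So $\cQ$ has the same face poset as the face of $\cP$ on which the short arcs are tight. That face contains all vertices of $\cP$, hence all bounded faces. A face is bounded exactly when each of its edges has two vertices. This proves the first assertion.

\subsection{Orientation of the edges}

Let a lowering flip remove $e=(i,j)$ from $T$. Up to scaling, the direction of this edge is the unique $x$ with $x_1+x_z=0$ such that:
\begin{itemize}
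\item for each black node $t$, the form $q(t,\cdot)$ takes a single value on the neighbors of $t$ in $T\setminus e$;
\item $q(i,j)$ is smaller than this value for $t=i$.
\end{itemize}
We exhibit $x$ and check that \emph{the largest $l$ with $x_l\ne x_z$ has $x_l>x_z$}. This proves the second assertion.

For a head $t$, the node $t^-$ ends a block, because no forward arc passes over $t$. Call a head \emph{full} if it has a forward arc. The full heads and $N$ lie in distinct runs. Suppose that $x$ is constant on each block and on the union of the left blocks. Then $q(t,\cdot)$ is constant on the neighbors in $T$ of every black node $t$ that is not a full head. At a full head, the backward value exceeds the forward value by $x_1+x_{t^-}$.

For a full head $s$, define a vector $\alpha_s$ of this kind as follows. If $s^-$ ends a right block, let $\alpha_s$ be the indicator vector of that block. Otherwise let it be $\frac12$ on the left blocks and $-\frac12$ on the right blocks. Then $x_1+x_{t^-}$ equals $1$ for $t=s$, and $0$ for the other full heads and for $t=N$. Also $x_l-x_z$ is nonnegative, vanishes for $l>s$, and is positive for $l=s^-$.

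\emph{Let $e$ be forward.} If $j^\flat=i$, then $i$ is a full head, and we take $x=\alpha_i$. Otherwise let $\chi$ be the indicator vector of the white nodes of $[i,j^\flat]$. This interval contains no end of a block, and by Lemma~\ref{lem:lower} the only forward arc leaving it is $e$. So $x=\chi$ works, unless a full head $s\ne i$ has $s^+\in[i,j^\flat]$. In that case $x=\chi-\alpha_s$ works. Either way, the largest $l$ with $x_l\ne x_z$ is $j^\flat$, and $x_l-x_z=1$.

\emph{Let $e$ be backward}, with $j'$ as in Lemma~\ref{lem:lower}. Put $x=1$ on $[1,j']$, and $x=-1$ from the block of $i^-$ onwards. In between, put $x=0$ if the block of $i^-$ is a right block, and $x=-1$ otherwise. In $T\setminus e$, a head $t\ge i$ has backward neighbors $l\le j'$, so $x_l=1=-x_{t^-}$. A head $t<i$ has backward neighbors $l\ge j$, on which $x$ is constant. If such a $t$ is full, then $i^-$ lies in a right block and $x_l=x_{t^-}=0$. Finally $x_j<x_{j'}$, and $x_l\ge x_z=-1$ for all $l$. So $x$ has the required properties.

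\subsection{The support}

Suppose that there is no factor $\circ\circ$. Keeping only the last node of each black run leaves an alternating word, whose short arcs form a covering forest. Its polyhedron is therefore a polytope $Z$, which we identify with its projection to the $x$-coordinates. By the first assertion and~\cite[Corollary~9.4]{CPS}, $Z$ is a cyclohedron of dimension $|J|-1$.

Now $\cQ$ is given by $x\in Z$ and $y_i\ge\varphi_i(x)$ for the deleted nodes $i$, where $\varphi_i=\max_j\,(q(i,j)-\eta(i,j))$. A face is bounded exactly when all these are equalities on it. So the bounded faces project isomorphically to the cells of the regular subdivision of $Z$ induced by the convex function $\sum_i\varphi_i$. This completes the proof of Theorem~\ref{thm:twisted}.\qed

\medskip
Theorem~\ref{thm:C} is the mirror image of Theorems~\ref{thm:white} and~\ref{thm:twisted}. For Corollary~\ref{cor:fuss}, apply them to $\circ(\bullet^m\circ)^n\bullet$. The case $m=1$ gives the type $B_n$ Tamari lattice by~\cite[Lemma~7.2]{CPS}.

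\begin{question}
Theorem~\ref{thm:B} and Remark~\ref{rem:noTR} concern facial lattices only. Can a non-facial lattice on the flip graph of such a pair restrict to the type $B$ Tamari lattice on a cyclohedral cell?
\end{question}

\end{document}
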